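\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\HH{{\cal H}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }

\begin{document}

\title{\Large\bf An Elementary Proof of the Boundary Harnack Principle\\
for Truncated Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha\in(0,2)$ and let $Y$ be the symmetric pure jump L\'evy process
in $\R^d$ with L\'evy density $c|x|^{-d-\alpha}1_{\{|x|<1\}}$. Kim and Song
proved that $Y$ satisfies a scale invariant Harnack inequality and, in
bounded convex domains, a scale invariant boundary Harnack principle. We give
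a short, self-contained proof of both theorems. It rests on a single estimate,
obtained by stopping $Y$ at the first jump of a compound Poisson component and
applying Chebyshev's inequality. It uses no Green functions, no Poisson
kernels and no results on stable processes.
\end{abstract}

\section{Introduction}

The boundary Harnack principle says that nonnegative harmonic functions which
vanish outside a domain decay at a common rate at its boundary. For symmetric
stable processes it was proved in \cite{B} for Lipschitz domains, in \cite{SW}
for $\kappa$-fat open sets, and in \cite{BKK1} for all open sets with a
constant independent of the set.

Removing the jumps of size at least $1$ from a stable process changes the
picture. Kim and Song \cite{KS} showed that the resulting truncated stable
process satisfies a Harnack inequality (Theorem 4.9 there) and a boundary
Harnack principle in bounded convex domains (Theorem 5.12, their main result),
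and that the latter can fail without convexity. Their proof compares the Green
functions of the two processes in small sets by means of the 3G inequality.
It continues with Poisson kernel estimates, the Harnack inequality and a
Carleson estimate, and ends with the box method estimates of \cite{BB}. In
\cite{KS2} they treated a class of non-convex sets, where they obtained the
principle for Green functions from the one for stable processes.

Since then, boundary Harnack principles have been established for large
classes of jump processes (\cite{BKK2}, \cite{GK} and \cite{CC}). A short
analytic proof for stable-like operators is given in \cite{RS}, starting from
a supremum estimate of \cite{CS}. These results require the rates of jumping
from two nearby points to a distant point to be comparable. Truncation destroys
this property, so they do not apply; see Example 5.14 of \cite{BKK2} and
Remark 1.8 of \cite{CC}. We know of no earlier proof of Theorem 5.12 of
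\cite{KS} other than the original one.

In this paper we prove both theorems of Kim and Song from textbook facts about
L\'evy processes. The plan has three steps. First, we flatten the L\'evy
density near the origin and stop the process at the first jump produced by the
flattened density. This bounds a harmonic function $u$ above and below by a
convolution $M_\rho u$ with a bounded kernel, times a factor independent of
$u$, up to an error term. Second, we remove the error term by using the same
bound at smaller scales. These two steps work in every open set. Third, we show
that in a convex set the values of $M_\rho u$ at nearby points are comparable.
The Harnack inequality and the boundary Harnack principle then follow in a few
lines, independently of each other.

Several of the ideas are borrowed. Splitting off a finite part of the jump
measure is Meyer's construction \cite{Me}. Malmquist \cite{Ma} uses a
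``small/flat'' decomposition of this kind, together with truncated second
moments, to prove interior Harnack inequalities under a doubling condition that
excludes truncated densities. Second moment bounds for exit probabilities are
classical; see \cite{P}. Factorizing a harmonic function by combining a
supremum estimate with a bound for the escape probability is the scheme of
\cite{BKK1} and \cite{BKK2}. The weighted supremum in Lemma \ref{l:sup} is a
standard device from elliptic equations, and related supremum estimates appear
in \cite{CS}, \cite{BKK2} and \cite{GK}. Finally, convexity is used, as in
Lemma 5.8 of \cite{KS}, to take a short step towards a distant point of the
domain. The simplification comes from Lemma \ref{l:key}, which supplies the
boundary decay, the supremum estimate and the interior lower bound all at once.

We allow any dimension $d\ge1$, fix $\alpha\in(0,2)$ and put
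$\beta:=d+\alpha$. The constants $c,C_1,C_2$ are positive and depend only on
$d$ and $\alpha$, and the value of $c$ may differ between occurrences. Balls
are open, $|E|$ is the Lebesgue measure of $E$, and $\omega:=|B(0,1)|$. All
functions are assumed to be universally measurable.

\section{Truncated Stable Processes and Their Flattened Jumps}

Let $Y=(Y_t,\P_x)$ be the L\'evy process in $\R^d$ with characteristic exponent
$$
\int_{\R^d}(1-\cos(\xi\cdot z))\,j(z)\,dz,\qquad
j(z):=|z|^{-\beta}1_{\{|z|<1\}}.
$$
Multiplying $j$ by a constant is a linear change of time and does not affect
harmonic functions, so we have taken the constant to be $1$. For a bounded
open set $U$, the exit time $\tau_U:=\inf\{t\ge0:Y_t\notin U\}$ is almost
surely finite.

\begin{defn}
A function $u:\R^d\to[0,\infty)$ is regular harmonic in a bounded open set $U$
if $u(x)=\E_x[u(Y_{\tau_U})]$ for all $x\in U$. For an open set $D$ and a ball
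$B$, we write $\HH(D,B)$ for the class of nonnegative functions which are
regular harmonic in $D\cap B$ and vanish on $B\setminus D$.
\end{defn}

The identity in the definition holds trivially for $x\notin U$. Hence the
strong Markov property gives
\begin{equation}\label{e:stop}
u(x)=\E_x[u(Y_S)]\qquad\mbox{for every stopping time }S\le\tau_U,
\end{equation}
in any filtration with respect to which $Y$ is a L\'evy process. In
particular, $u$ is regular harmonic in every open subset of $U$, and our
definition agrees with that of \cite{KS} for nonnegative functions.

For $\rho\in(0,1)$ we define the flattened density, its mass and the
associated average by
$$
k_\rho(z):=(|z|\vee\rho)^{-\beta}1_{\{|z|<1\}},\qquad
\lambda_\rho:=\int k_\rho(z)\,dz,\qquad
M_\rho u(x):=\frac1{\lambda_\rho}\int k_\rho(z-x)u(z)\,dz .
$$
The remainder $j-k_\rho$ is nonnegative and vanishes outside $B(0,\rho)$. With
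$b:=d/(2-\alpha)$, integration in polar coordinates gives
\begin{equation}\label{e:mom}
\omega\rho^{-\alpha}\le\lambda_\rho\le c\rho^{-\alpha},\qquad
\sigma_\rho^2:=\int|z|^2(j-k_\rho)(z)\,dz
\le b\,\omega\rho^{2-\alpha}\le b\rho^2\lambda_\rho .
\end{equation}

Since $j=(j-k_\rho)+k_\rho$, we may realize $Y$ under $\P_x$ as a sum $Z+N$ of
independent processes, and we use the usual augmentation of their joint
filtration. Here $N$ is a compound Poisson process starting from $0$. Its first
jump occurs at an exponential time $T$ of rate $\lambda_\rho$, and the jump
$N_T$ is independent of $T$ with density $k_\rho/\lambda_\rho$. The process $Z$
starts from $x$ and is a symmetric pure jump L\'evy process with L\'evy density
$j-k_\rho$. Its jumps are smaller than $\rho$, and $Z_t-x$ has mean zero and
second moment $\sigma_\rho^2t$, so $|Z_t-x|^2-\sigma_\rho^2t$ is a martingale.
These facts can be found in \cite{Sa}.

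The next lemma contains all the probabilistic estimates that we need.

\begin{lemma}\label{l:key}
Let $D$ be an open set, $a\in\R^d$, $0<\rho\le R<1$ and $V:=D\cap B(a,2R)$.
There is a function $p:V\to(0,1]$ such that for every $u\in\HH(D,B(a,2R))$ and
every $x\in D\cap B(a,R)$,
$$
p(x)\inf_VM_\rho u\;\le\;u(x)\;\le\;
p(x)\Big(\sup_VM_\rho u+\frac{b\rho^2}{R^2}\sup_{B(a,3R)}u\Big).
$$
\end{lemma}

\pf Let $\eta$ be the first exit time of $Z$ from $V$, and put
$$
S:=T\wedge\eta,\qquad p(x):=\P_x(T<\eta),\quad x\in V.
$$
Since $\eta>0$ and $T$ is an exponential time independent of $\eta$, we have
$\P_x(T=\eta)=0$ and
\begin{equation}\label{e:p}
p(x)=\E_x[1-e^{-\lambda_\rho\eta}]=\lambda_\rho\,\E_x[S]>0 .
\end{equation}
The processes $Y$ and $Z$ agree on $[0,T)$, so $S\le\tau_V$. Also
$Y_T=Z_T+N_T$, where $N_T$ is independent of $(Z,T)$. Thus (\ref{e:stop})
becomes
\begin{equation}\label{e:id}
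u(x)=\E_x[M_\rho u(Z_T);\,T<\eta]+\E_x[u(Z_\eta);\,\eta<T].
\end{equation}
On $\{T<\eta\}$ we have $Z_T\in V$. So the first term lies between
$p(x)\inf_VM_\rho u$ and $p(x)\sup_VM_\rho u$.

The second term is nonnegative, and it remains to bound it from above when
$x\in D\cap B(a,R)$. The jumps of $Z$ are smaller than $R$, so
$Z_\eta\in B(a,3R)\setminus V$. Since $u=0$ on $B(a,2R)\setminus V$, we have
$u(Z_\eta)=0$ unless $|Z_\eta-x|\ge R$. Hence the second term is at most
$\P_x(|Z_S-x|\ge R)\sup_{B(a,3R)}u$. Optional stopping at $S\wedge t$ and
Fatou's lemma give $\E_x[|Z_S-x|^2]\le\sigma_\rho^2\,\E_x[S]$. By Chebyshev's
inequality, (\ref{e:mom}) and (\ref{e:p}),
$$
\P_x(|Z_S-x|\ge R)\le\frac{\sigma_\rho^2}{R^2}\,\E_x[S]
\le\frac{b\rho^2}{R^2}\,p(x),
$$
and the lemma follows.
\qed

The function $p$ carries the decay of $u$ at $\partial D$. It does not depend
on $u$, so we never have to estimate it near the boundary.

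\section{Comparability between Harmonic Functions and Their Averages}

In this section $D$ is an arbitrary open set, $Q\in\R^d$, $0<r<1$ and
$U:=D\cap B(Q,4r)$. We remove the term $\sup u$ from Lemma \ref{l:key}, using
the fact that its coefficient is small when $\rho/R$ is small.

\begin{lemma}\label{l:sup}
For every $u\in\HH(D,B(Q,4r))$,
$$
\sup_{B(Q,3r)}u\;\le\;c\,\sup_UM_ru .
$$
\end{lemma}

\pf The functions $u_n(x):=\E_x[(u\wedge n)(Y_{\tau_U})]$, $x\in\R^d$, are
bounded, belong to $\HH(D,B(Q,4r))$ and increase to $u$. So we may assume that
$u$ is bounded. Put
$$
\delta(x):=4r-|x-Q|,\qquad K:=\sup_{B(Q,4r)}\delta^\beta u<\infty,\qquad
F:=\sup_UM_ru,
$$
and fix $\eps=\eps(d,\alpha)\in(0,1)$ with $2^\beta b\eps^2\le\frac12$.

Let $x\in U$, $R:=\delta(x)/6$ and $\rho:=\eps R$. Since $\rho\le r$, we have
$k_\rho\le(r/\rho)^\beta k_r$ and $\lambda_\rho\ge\lambda_r$, so
$M_\rho u\le(r/\rho)^\beta F$ on $U$. On $B(x,3R)$ we have
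$\delta\ge\delta(x)/2$, and therefore $u\le(2/\delta(x))^\beta K$. Lemma
\ref{l:key} with $a=x$ and the bound $p\le1$ now give
$$
\delta(x)^\beta u(x)\le(6r/\eps)^\beta F+2^\beta b\eps^2K
\le(6r/\eps)^\beta F+\frac K2 .
$$
For $x\in B(Q,4r)\setminus U$ the left side is zero. Taking the supremum over
$x$, we get $K\le2(6r/\eps)^\beta F$. This proves the lemma, because
$\delta\ge r$ on $B(Q,3r)$.
\qed

\begin{prop}\label{p:comp}
There are a constant $C_1$ and a function $p:D\cap B(Q,r)\to(0,1]$ such that
for every $u\in\HH(D,B(Q,4r))$,
$$
p(x)\inf_UM_ru\;\le\;u(x)\;\le\;C_1\,p(x)\sup_UM_ru,\qquad x\in D\cap B(Q,r).
$$
\end{prop}

\pf Apply Lemma \ref{l:key} with $a=Q$ and $\rho=R=r$, and then Lemma
\ref{l:sup}.
\qed

\section{Harnack Inequalities for Averages and for Harmonic Functions}

In this section we compare the infimum and the supremum in Proposition
\ref{p:comp} when $D$ is convex. We first record the interior case of the
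lower bound in Lemma \ref{l:key}.

\begin{lemma}\label{l:low}
If $0<\rho<\frac12$ and $u\ge0$ is regular harmonic in $B(w,2\rho)$, then
$$
u(w)\;\ge\;c\rho^\alpha\int_{B(w,1-2\rho)}\frac{u(z)}{(|z-w|+2\rho)^\beta}\,dz
\;\ge\;c\rho^\alpha\int_{B(w,1-2\rho)}u(z)\,dz .
$$
\end{lemma}

\pf We use Lemma \ref{l:key} with $D=\R^d$, $a=w$ and $R=\rho$. For the
constant function $1$, its upper bound says that $p(w)\ge1/(1+b)$. Hence
$u(w)\ge(1+b)^{-1}\inf_{B(w,2\rho)}M_\rho u$. If $y\in B(w,2\rho)$ and
$z\in B(w,1-2\rho)$, then $|z-y|\vee\rho\le|z-w|+2\rho<1$, and so
$k_\rho(z-y)\ge(|z-w|+2\rho)^{-\beta}\ge1$. It remains to recall that
$\lambda_\rho\le c\rho^{-\alpha}$.
\qed

The next lemma deals with the difficulty caused by the truncation: a point may
be within jumping range of $x$ but not of a nearby point $y$.

\begin{lemma}\label{l:conv}
Let $D$ be a convex open set, $Q\in\R^d$, $0<r\le\frac1{16}$ and
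$\kappa\in(0,1]$. Suppose that $D\cap B(Q,r)$ contains a ball $B(A,\kappa r)$.
If $u\ge0$ is regular harmonic in $D\cap B(Q,6r)$ and vanishes on $D^c$, then
$$
M_ru(x)\;\le\;C_2\,\kappa^{-\beta}M_ru(y),\qquad x,y\in D\cap B(Q,4r).
$$
\end{lemma}

\pf Put $H:=\lambda_rM_ru$ and fix $x,y\in D\cap B(Q,4r)$, so that $|x-y|<8r$.
If $|z-y|<1$, then $k_r(z-x)\le9^\beta k_r(z-y)$, because
$|z-y|\vee r\le9(|z-x|\vee r)$. If $|z-y|\ge1$, then $|z-x|>1-8r\ge\frac12$,
and so $k_r(z-x)\le2^\beta1_{B(x,1)}(z)$. Therefore
\begin{equation}\label{e:split}
H(x)\le9^\beta H(y)+2^\beta\int_{B(x,1)}u(z)\,dz .
\end{equation}

To bound the last integral, let $\rho:=\kappa r/30$ and consider the closed set
$$
W:=\{w\in\R^d:\ B(w,2\rho)\subset D\cap B(Q,6r)\}.
$$
We claim that
\begin{equation}\label{e:geo}
|W\cap B(z,1-2\rho)|\ge\omega\rho^d\qquad\mbox{for every }z\in D\cap B(x,1).
\end{equation}
Indeed, the points
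$$
w=x+r(z-x)+\tfrac1{10}(a-x),\qquad a\in B(A,\kappa r),
$$
form a ball of radius $3\rho$. Each of them is a convex combination of $x$,
$z$ and $a$, and thus lies in $D$. Since $|z-x|<1$ and $|a-x|<5r$, they satisfy
$$
|w-Q|<4r+r+\frac r2<6r,\qquad |w-z|<(1-r)+\frac r2<1 .
$$
So this ball is contained in $D\cap B(Q,6r)\cap B(z,1)$. The concentric ball
of radius $\rho$ is then contained in $W\cap B(z,1-2\rho)$, which proves
(\ref{e:geo}).

For $w\in W$ we have $|w-y|<10r<1$, and so $k_r(w-y)\ge(10r)^{-\beta}$. Using
Lemma \ref{l:low} at each $w\in W$, then Tonelli's theorem, and finally
(\ref{e:geo}) together with $u=0$ on $D^c$, we obtain
$$
(10r)^\beta H(y)\ge\int_Wu(w)\,dw
\ge c\rho^\alpha\int_{\R^d}|W\cap B(z,1-2\rho)|\,u(z)\,dz
\ge c\rho^\beta\int_{B(x,1)}u(z)\,dz .
$$
Thus the integral in (\ref{e:split}) is at most $c\kappa^{-\beta}H(y)$.
\qed

The case $D=\R^d$ gives the Harnack inequality. It is not needed in Section 5.

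\begin{thm}\label{t:har}
Let $0<r\le\frac14$, $1\le L\le\frac1r-\frac12$ and $|x_1-x_2|<Lr$. If
$u\ge0$ is regular harmonic in $B(x_1,r)\cup B(x_2,r)$, then
$$
c^{-1}L^{-(d+\alpha)}u(x_2)\le u(x_1)\le cL^{d+\alpha}u(x_2).
$$
\end{thm}

\pf Let $s:=r/6$. We apply Proposition \ref{p:comp} and Lemma \ref{l:conv}
with $D=\R^d$, $Q=A=x_1$, $\kappa=1$ and $s$ in place of $r$. The proposition,
applied to the constant function $1$, shows that $p\ge1/C_1$. Hence for
$z\in B(x_1,s)$,
$$
u(x_1)\le C_1\sup_{B(x_1,4s)}M_su\le C_1C_2\inf_{B(x_1,4s)}M_su
\le C_1^2C_2\,u(z).
$$
These $z$ satisfy $|z-x_2|+2s<(L+\frac12)r\le1\wedge(2Lr)$. So Lemma
\ref{l:low} with $w=x_2$ and $\rho=s$ gives
$$
u(x_2)\ge c\,s^\alpha(2Lr)^{-\beta}\int_{B(x_1,s)}u(z)\,dz
\ge cL^{-\beta}u(x_1).
$$
Interchanging $x_1$ and $x_2$ gives the other inequality.
\qed

This is Theorem 4.9 of \cite{KS}, where $r$ is less than an unspecified
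constant $r_0\le\frac14$. A lower bound on $L$ is left implicit there. One is
needed, as the function $u=1$ shows.

\section{Boundary Harnack Principle in Convex Domains}

In this section we prove the boundary Harnack principle, first in a local form
with explicit dependence on the geometry, and then for bounded convex domains.

\begin{thm}\label{t:loc}
Let $D$ be a convex open set, $Q\in\R^d$, $0<r\le\frac1{16}$ and
$\kappa\in(0,1]$. Suppose that $D\cap B(Q,r)$ contains a ball of radius
$\kappa r$. If $u,v\ge0$ are regular harmonic in $D\cap B(Q,6r)$ and vanish on
$D^c$, then
$$
u(x)v(y)\le c\,\kappa^{-2(d+\alpha)}\,u(y)v(x),\qquad x,y\in D\cap B(Q,r).
$$
Moreover, each of $u$ and $v$ is either strictly positive or identically zero
on $D\cap B(Q,r)$.
\end{thm}

\pf Let $h(u):=\inf_{D\cap B(Q,4r)}M_ru$. By Proposition \ref{p:comp} and
Lemma \ref{l:conv},
$$
p(x)h(u)\le u(x)\le C_1C_2\,\kappa^{-\beta}p(x)h(u),\qquad x\in D\cap B(Q,r),
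$$
and the same holds for $v$ with the same function $p$. Since $p>0$, the numbers
$h(u)$ and $h(v)$ are finite and the last assertion follows. Finally,
$$
u(x)v(y)\le(C_1C_2\kappa^{-\beta})^2\,p(x)p(y)h(u)h(v)
\le(C_1C_2\kappa^{-\beta})^2\,u(y)v(x),
$$
as required.
\qed

We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $D$ be a bounded convex domain. There are constants $C>1$ and $r_1>0$,
depending only on $d$, $\alpha$ and $D$, with the following property. If
$Q\in\partial D$, $0<r<r_1$, and $u,v\ge0$ are regular harmonic in
$D\cap B(Q,6r)$ and vanish on $D^c$, with $v$ not identically zero on
$D\cap B(Q,r)$, then
$$
\frac{u(x)}{v(x)}\le C\,\frac{u(y)}{v(y)},\qquad x,y\in D\cap B(Q,r).
$$
\end{thm}

\pf Let $\ell$ be the diameter of $D$, fix a ball $B(x_0,R_0)\subset D$, and
put $r_1:=\ell\wedge\frac1{16}$. Since $D$ is open and convex, the map
$a\mapsto Q+(r/\ell)(a-Q)$ sends $B(x_0,R_0)$ onto a ball of radius
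$R_0r/\ell$ contained in $D\cap B(Q,r)$. So Theorem \ref{t:loc} applies with
$\kappa=R_0/\ell$.
\qed

Theorem 5.12 of \cite{KS} assumes that $u$ and $v$ vanish on $D^c$ and are
regular harmonic in the larger set $D\cap B(Q,6(3+2\Lambda)r)$, where
$\Lambda$ is the Lipschitz constant of $D$. It asserts the same inequality on
the smaller set $D\cap B(Q,r/(1+\Lambda))$. It is therefore contained in
Theorem \ref{t:main}.

Apart from supplying an interior ball, convexity was used only to prove
(\ref{e:geo}). The counterexample in Section 6 of \cite{KS} shows that the
convexity assumption cannot simply be dropped. It can be dropped if $r<\frac14$
and $u,v\in\HH(D,B(Q,4r))$ vanish outside $B(Q,1-4r)$. Then the case
$|z-y|\ge1$ contributes nothing to (\ref{e:split}), so
$M_ru(x)\le9^\beta M_ru(y)$ for $x,y\in B(Q,4r)$, and likewise for $v$.
Proposition \ref{p:comp} then gives $u(x)v(y)\le c\,u(y)v(x)$ on
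$D\cap B(Q,r)$ for every open set $D$. This is a version of Theorem 5.6 of
\cite{KS}, with different radii and a constant independent of $D$.

\end{document}
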